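\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\jet}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Blow-up without integrability in the step-like problem for nonlocal nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlocal equation $iq_t+q_{xx}+F(q(x,t)\bar q(-x,t))q=0$ for solutions that tend to $0$ at $-\infty$ and to $A>0$ at $+\infty$. For $F(s)=2s$ it is integrable, and its long-time asymptotics have been derived assuming that a global solution exists. We prove that finite-time blow-up is the rule, whether or not the equation is integrable. For every real entire $F$ with $F(0)=0<F'(0)$ and every step-like profile $\varphi$ decaying exponentially at $-\infty$, the solution with datum $A\varphi$ blows up for all small $A$. Its lifespan is asymptotic to $2T_*/(F'(0)A^2)$, with a universal constant $T_*$. For every real polynomial $F$ with $F(0)=0\ne F'(0)$ and every height $A$, the data with global solutions are nowhere dense in a space of entire step-like functions.
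\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{subequations}\label{eq}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+F\big(q(x,t)\bar q(-x,t)\big)q(x,t)=0,\qquad q(x,0)=q_0(x),\\
&q(x,t)\to0\quad(x\to-\infty),\qquad q(x,t)\to A\quad(x\to+\infty),
\end{align}
\end{subequations}
where $A>0$ and $F$ is entire, real on $\R$, with $F(0)=0$. The choice $F(s)=2s$ gives the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation of Ablowitz and Musslimani \cite{AM}. With $r(x,t)=\bar q(-x,t)$ and $\sigma_3=\operatorname{diag}(1,-1)$, its Lax pair is
\begin{equation}\label{lax}
\Phi_x=(-\tfrac i2p\sigma_3+\mathsf U)\Phi,\quad
\Phi_t=(-\tfrac i2p^2\sigma_3+p\mathsf U+\mathsf V)\Phi,\quad
\mathsf U=\begin{pmatrix}0&q\\-r&0\end{pmatrix},
\end{equation}
where $\mathsf V$ is traceless and independent of $p$. No Lax pair is available for general $F$.

For the NNLS equation, Rybalko and Shepelsky expressed the solution of \eqref{eq} through a Riemann--Hilbert (RH) problem. They found its asymptotics along rays \cite{RS1} and then in curved wedges approaching $x=0$ \cite{RS2}. Shifted and oscillating steps are treated in \cite{RS3,RST}. This theory starts from the assumption that the solution exists for all time. The wedges do not reach $x=0$, where the explicit kink solution has poles.

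The assumption is a serious one, because the conserved quantities have no sign. Explicit solitons of the NNLS equation blow up, and Genoud \cite{G} showed that they can be arbitrarily small in $H^k$. For decaying data, global existence is known under a smallness condition in $L^1$ \cite{ZF,T}, and perturbed multisolitons have been continued through their singularities \cite{RS4}. These results rely on integrability. Without it, collapse has been studied numerically in two dimensions \cite{CAM}, and for even or odd data one can use the theory of the local equation \cite{C}. Step-like data are neither even nor odd.

In the present paper we prove two blow-up theorems for \eqref{eq}, without integrability or spectral assumptions. Theorem \ref{th1} says that if $F'(0)>0$, every step-like profile with an exponentially decaying left tail blows up when its amplitude is small, and it gives the asymptotics of the lifespan. Thus higher-order defocusing terms, as in $F(s)=2s-s^2$, cannot prevent the singularity. Theorem \ref{th2} removes the smallness: for polynomial $F$ with a cubic term of either sign in the equation, generic entire steps of any height blow up. Blow-up always means that $\sup_x|q(x,t)\bar q(-x,t)|$ becomes unbounded in finite time.

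Ordinary perturbation theory cannot give this, since near a pole of the cubic equation the higher-order terms dominate. We compare the two equations only on a small circle around the pole in the complex $x$-plane. If the perturbed solution stayed regular on the real axis, the maximum principle would make it holomorphic inside the circle, and it could not be close on the circle to a function with a pole. This is an argument of Hartogs type. The comparison is made by solving the equation in the $x$-direction in a Gevrey class in $t$, a classical device used for nonlinear equations in \cite{LR,LRR}. The essential point is that the Gevrey radius does not shrink as the singularity approaches. Analyticity produced by exponential weights goes back to \cite{HS}; for blow-up viewed as the arrival of complex singularities, see e.g.\ \cite{FKW}.

Section \ref{s2} sets up the Cauchy problem along complex lines. Section \ref{s3} treats the integrable pure step, and Section \ref{s4} proves that singularities persist. The main theorems are in Sections \ref{s5} and \ref{s6}. Two technical propositions are proved in the appendices.

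\section{The Cauchy problem along complex lines}\label{s2}

Put $q^*(z)=\overline{q(-\bar z)}$. We work with the system for $u=(q,r)$,
\begin{equation}\label{sys}
\cL u+F(qr)u=0,\qquad \cL=i\sigma_3\partial_t+\partial_x^2.
\end{equation}
It is invariant under $u\mapsto\gamma^{\sigma_3}u$, $\gamma\in\C\setminus\{0\}$. For real $F$ it preserves the relation $r=q^*$, which reduces it to \eqref{eq}. Let $\chi=(1+\operatorname{erf}x)/2$. We write $u=B+w$, where $B=(A,0)$ or
\[
B=B^\kappa=A\big(e^{-\kappa x}\chi(x),\,e^{\kappa x}\chi(-x)\big),\qquad A,\kappa\ge0.
\]
Then $\cL w+\cN(w)=0$ with $\cN(w)=B''+F(qr)u$. Let $\cX_L$ be the space of functions holomorphic in $|\Im z|<L$ with finite norm $\sup_{|y|<L}\|w(\cdot+iy)\|_{H^1}$. On $H^k$ ($k\geq1$) and on $\cX_L$, the map $\cN$ is holomorphic and bounded on bounded sets.

\begin{proposition}\label{cauchy}
(i) For $w(0)\in H^1$ there is a unique maximal solution $w\in C([0,T);H^1)$. If $T<\infty$, then $\|qr\|_\infty$ is unbounded on $[0,T)$.

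(ii) For $F(s)=2s$ and $w(0)\in L^2$ there is a unique maximal solution in $C([0,T);L^2)\cap L^4_{\rm loc}([0,T);L^\infty)$. If $T<\infty$, then $\int_0^T\|qr\|_\infty\,dt=\infty$.

In both cases $T$ is lower semicontinuous and $w$ is continuous in $(w(0),\kappa)$, $w$ is holomorphic in $w(0)$, and higher regularity persists. In (i), the dependence on $F$ is of the same kind as that on $w(0)$.
\end{proposition}

\begin{proof}
Apart from the blow-up criteria, this is the standard contraction argument, with Strichartz estimates in case (ii) \cite{C}. For continuity at $\kappa=0$, note that $B^\kappa$ is bounded in $W^{1,\infty}$ and converges locally, while $(B^\kappa)'$ converges in $H^2$. So the maps $\cN$ are uniformly locally Lipschitz and converge at each fixed $w$.

Suppose that $T<\infty$ and the criterion fails. Then $|F(qr)|\le\mu(t)\min(1,|qr|)$ with $1\le\mu\in L^1(0,T)$. Since $\min(1,|qr|)\le C(|B_1B_2|+|w|)$, we get $\|\cN(w)\|_2\le C\mu(1+\|w\|_2)$. The Gronwall and Strichartz inequalities bound $w$ in $L^\infty_tL^2\cap L^4_tL^\infty$, which settles (ii). In case (i) we also have
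\begin{equation}\label{der}
\|\partial_x\cN(w)\|_2\le C(1+\|w\|_\infty^2)(1+\|w_x\|_2),
\end{equation}
which bounds $w$ in $H^1$.
\end{proof}

The \emph{solution on the line $\Im z=y$} is the solution with datum $u_0(\cdot+iy)$; its lifespan is $T[y]$. The \emph{solution on the line $\kappa$} is the solution $u^\kappa$ with datum $e^{-\kappa x\sigma_3}u_0$; its lifespan is $T(\kappa)$. We also use the lens transformation
\begin{equation}\label{lens}
u(z,t)=t^{-1/2}e^{iz^2\sigma_3/4t}\,v(\xi,\tau),\qquad \xi=z/t,\quad\tau=-1/t.
\end{equation}
It turns \eqref{sys} into the same system with $\tau^{-2}F(-\tau s)$ in place of $F(s)$.

\begin{proposition}\label{fill}
(i) Let $u_0-B\in\cX_L$ and $-L<y_1<y_2<L$. Then $T[y]\ge\min_jT[y_j]$ for $y_1\le y\le y_2$. Before that time, these solutions are the traces of a function holomorphic in $y_1<\Im z<y_2$.

(ii) Let $e^{-\kappa x\sigma_3}(u_0-B^0)\in H^1$ (or $L^2$, if $F=2s$) for $0\le\kappa_1\le\kappa\le\kappa_2$. Then $T(\kappa)\ge\min_jT(\kappa_j)$. For $0<t<\min_jT(\kappa_j)$ there is a function $u(\cdot,t)$, holomorphic in $-2\kappa_2t<\Im z<-2\kappa_1t$, with
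\begin{equation}\label{boost}
u^\kappa(x,t)=e^{(-\kappa x+i\kappa^2t)\sigma_3}u(x-2i\kappa t,t)
=t^{-1/2}e^{ix^2\sigma_3/4t}v(x/t-2i\kappa,-1/t).
\end{equation}
If $\kappa_1>0$, then $\|u^\kappa(t)\|_2\le\max_j\|u^{\kappa_j}(t)\|_2$.
\end{proposition}

\begin{proof}
In (ii), let $\kappa$ be complex. Galilean invariance gives
\[
u^{\kappa+i\nu}(x,t)=e^{-i(\nu x+\nu^2t)\sigma_3}u^\kappa(x+2\nu t,t),\qquad\nu\in\R.
\]
Let $S$ be the minimum of the lower semicontinuous function $T$ on $[\kappa_1,\kappa_2]$, and let $0<t<S$. For $\kappa_1<\Re\kappa<\kappa_2$ the data are holomorphic in $\kappa$ with values in $H^1$ (or $L^2$), hence so is $u^\kappa(t)$. Its lens transform satisfies $v^{\kappa+i\nu}(\xi)=v^\kappa(\xi+2\nu)$, so it is a holomorphic function of $\xi-2i\kappa$. This is \eqref{boost}.

For a test function $\phi$, the integral $\int q^\kappa r^\kappa\phi\,dx$ is bounded and continuous in the closed strip of $\kappa$. The three lines theorem gives
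\[
\|q^\kappa r^\kappa(t)\|_\infty\le\max_j\|q^{\kappa_j}r^{\kappa_j}(t)\|_\infty,
\]
and likewise the $L^2$ bound. If $S<\min_jT(\kappa_j)$, this contradicts the blow-up criterion on a line with $T(\kappa)=S$. For (i), use complex shifts and translation invariance in the same way.
\end{proof}

\section{Inverse scattering for the pure step}\label{s3}

\begin{proposition}\label{step}
Let $F(s)=2s$, $q_0=\mathbf 1_{x>0}$ and $r_0=q_0^*$.

(i) $T(\kappa)=\infty$ for $\kappa>1$. There is a meromorphic function $U(z,t)$ on $\C\times\{\Re t>0\}$, regular where $t>0$ and $\Im z<-2t$, such that \eqref{boost} holds with $u=U$ whenever $\kappa\ge0$ and $0<t<T(\kappa)$.

(ii) If $0\le\kappa<1$ and $T(\kappa)<\infty$, then $U(x-2i\kappa t,t)$ is unbounded as $(x,t)\to(x_1,T(\kappa)-0)$ for some $x_1\in\R$.

(iii) The number $T_*:=T(0)$ satisfies $0<T_*\le\pi e$, and $T(\kappa)\to T_*$ as $\kappa\downarrow0$.
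\end{proposition}

\begin{proof}
\emph{Step 1: the RH problem.} First take $q_0\in C_c^\infty(0,\infty)$ with $\|q_0\|_1<1$. Let $\Psi_1,\Psi_2$ be the Jost matrices of \eqref{lax} normalized to $I$ at $-\infty,+\infty$ (see \cite[Section 2]{RS4}). At $x=t=0$ they are triangular:
\[
\Psi_1=\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad
\Psi_2=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\quad
b=-\!\int r_0e^{-ipx}dx,\quad\beta=-\!\int q_0e^{ipx}dx.
\]
Set $M=(\Psi_1^{(1)},\Psi_2^{(2)})$ for $\Im p>0$ and $M=(\Psi_2^{(1)},\Psi_1^{(2)})$ for $\Im p<0$, where superscripts denote columns. Then $M(\infty)=I$ and
\begin{equation}\label{RH}
M_+=M_-J,\qquad J=\begin{pmatrix}1&\beta E^{-1}\\bE&1\end{pmatrix},\qquad E=e^{i(px+p^2t)}.
\end{equation}
Equivalently, $M_-=I+\mathcal C_-(M_-(J-I))$, where $\mathcal C_\pm$ are the boundary values of the Cauchy integral. This is uniquely solvable in $I+L^2$ because $\|J-I\|_\infty<1$. With $u_{\rm lin}$ the free evolution of $u_0$,
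\begin{equation}\label{rec}
u=i\lim_{p\to+i\infty}p\,(M_{12},M_{21})=u_{\rm lin}-\frac1{2\pi}\int\big[(M_--I)(J-I)\big]_{12,21}\,dp.
\end{equation}
By approximation in $L^1\cap L^2$ and Proposition \ref{cauchy}, this holds also for $q_0=e^{-\kappa x}\mathbf 1_{x>0}$ with $\kappa>1$. The integral is uniformly bounded, so $T(\kappa)=\infty$. Undoing the boost gives \eqref{RH} on the line $\Im p=\kappa$, with $b=\beta=1/(ip)$ and $x$ replaced by $z=x-2i\kappa t$.

\emph{Step 2: proof of (i).} Put $a=\sqrt t$, $\zeta=z/(2a)$ and $k=ap+\zeta$. After a constant diagonal conjugation the jump on $k\in\R$ is
\[
I+\frac{a}{i(k-\zeta)}\begin{pmatrix}0&e^{-ik^2}\\e^{ik^2}&0\end{pmatrix}.
\]
For $(a,\zeta)$ in a large polydisc centered at $0$, deform a compact part of $\R$ to a fixed smooth contour $\Gamma$ passing above all the points $\zeta$, $\zeta\pm ia$. The jump is continuous and invertible on $\Gamma\cup\{\infty\}$, so the singular integral operator is Fredholm on $L^2(\Gamma)$ \cite{CG}. It is holomorphic in $(a,\zeta)$ and equals the identity at $a=0$. By the analytic Fredholm theorem its inverse is meromorphic, and \eqref{rec} defines $U$. For $\kappa\le1$, apply Proposition \ref{fill} between the lines $\kappa$ and $2$, and then the identity theorem.

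\emph{Step 3: regularization.} We use a Blaschke--Potapov factor, as in \cite{RS1,RS2}. Let $z=x-2i\kappa t$ with $0\le\kappa<1$, and put $R=-i/(p+i)$, $R^\sharp=i/(p-i)$. On $\Im p=\kappa$ consider
\[
N_+=N_-\begin{pmatrix}1-RR^\sharp&-R^\sharp E^{-1}\\RE&1\end{pmatrix},\qquad N(\infty)=I.
\]
In terms of $X=N_-^{(1)}$ and $Y=N_+^{(2)}$, this problem reads
\begin{equation}\label{hankel}
X=e_1+\mathcal C_-(REY),\qquad Y=e_2-\mathcal C_+(R^\sharp E^{-1}X).
\end{equation}
Suppose it is solvable. Then $X=N_+^{(1)}-REY$ and $Y=N_-^{(2)}-R^\sharp E^{-1}X$ are entire in $p$, and $\det(X,Y)=1$. Set
\[
g=X(i),\qquad h=Y(0)-X(0)=N_-^{(2)}(0),\qquad\Delta=\det(g,h).
\]
If $\Delta\ne0$, let $P$ be the projection onto $h$ along $g$, and let $\Pi=I+iP/(p-i)$. Define
\[
M=\begin{cases}\Pi N\operatorname{diag}(1+p^{-2},\,1-i/p)&\text{above }\Gamma,\\
\Pi\big(X,\ p^{-1}[(p-i)Y+iE^{-1}X]\big)&\text{below }\Gamma.\end{cases}
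\]
The singularities at $i$ and $0$ are removable, since $Pg=0$ and $(I-P)h=0$. Multiplication shows that $M$ is an invertible solution of the problem on $\Gamma$. By Liouville's theorem the operator of Step 2 is then injective, hence invertible. So $U$ is regular at $(z,t)$, and
\begin{equation}\label{U}
U=\Big(\psi_1-\frac{g_1h_1}\Delta,\ \psi_2+\frac{g_2h_2}\Delta\Big),\qquad(\psi_1,\psi_2)=i\lim p\,(N_{12},N_{21}).
\end{equation}

For $\kappa=0$, the Hankel operators in \eqref{hankel} have continuous symbols vanishing at infinity, so they are compact. Their norms are less than $1$ because $|R|<1$ a.e. Thus $N$ exists and depends continuously on $(x,t)\in\R\times[0,\infty)$. Passing to the variable $k$ shows that $g,h,\psi_j$ extend holomorphically near each real $(x,t)$ with $t>0$. Uniqueness gives $Y=(\bar X_2,\bar X_1)$ for real $p$. Hence
\begin{equation}\label{sym}
h_2=-\bar h_1\ne0,\qquad\psi:=\psi_1=-\bar\psi_2\qquad(\kappa=0).
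\end{equation}

\emph{Step 4: proof of (ii).} On the contour $p=s+i\kappa$ we have $E=e^{-\kappa x+i\kappa^2t}e^{i(sx+s^2t)}$. Remove the first factor by a diagonal conjugation, which does not change $qr$. Let $x\to+\infty$, with $t$ in a compact subset of $(0,\infty)$. The Hankel operators tend to zero in norm, and $\mathcal C_-(RE)$, $\mathcal C_+(R^\sharp E^{-1})$ tend to zero in $L^2$. So $N$ exists, tends to $I$ off the contour, and has bounded $\psi_j$. Since now $|E(i)|=e^{-(1-\kappa)x}$, we get $g\to e_1$. Also $h\to e_2$ if $\kappa>0$, while $|h_1|=|h_2|$ if $\kappa=0$. By \eqref{U}, $qr$ is bounded as $x\to+\infty$, and by the symmetry $r=q^*$ also as $x\to-\infty$. The blow-up criterion gives (ii).

\emph{Step 5: the real zeros of $\Delta$.} Let $\kappa=0$, and put
\[
W=e^{(x+it)/2}N^{(1)}(i),\qquad V=e^{-(x+it)/2}N^{(2)}(i),
\]
so that $e^{(x+it)/2}g=W+V/2$. We claim that every constant linear combination $f$ of $W$ and $V$ satisfies
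\begin{equation}\label{wr}
\begin{split}
\partial_x\det(f,h)&=\tfrac12(f_1h_2+f_2h_1),\\
(\partial_t-i\partial_x)\det(f,h)&=i(\psi f_2h_2-\bar\psi f_1h_1),
\end{split}
\end{equation}
and that
\begin{equation}\label{weyl}
|W_2/W_1|=\tanh\vartheta_-,\qquad|V_1/V_2|=\tanh\vartheta_+,\qquad\vartheta_-+\vartheta_+\le1.
\end{equation}

Replace $R$ by $R_n=(1-\frac1n)e^{-p^2/n}R$, a Schwartz function with $\sup|R_n|<1$. By inverse scattering for the local defocusing NLS equation \cite{DZ}, $\psi$ is then a Schwartz solution of that equation, $Ne^{-i(px+p^2t)\sigma_3/2}$ consists of Jost solutions of \eqref{lax} with $(q,r)=(\psi,-\bar\psi)$, and
\[
\|\psi\|_2^2=-\frac1{2\pi}\int\ln(1-|R_n|^2)\,dp\le\frac1{2\pi}\int\ln(1+p^{-2})\,dp=1.
\]
Since $f$ and $h$ solve \eqref{lax} at $p=i$ and $p=0$, \eqref{wr} follows. The ratio $m=W_2/W_1$ vanishes at $-\infty$ and satisfies $m_x=-m+\bar\psi-\psi m^2$. Therefore $\partial_x\vartheta_-\le-\vartheta_-+|\psi|$. Together with the corresponding inequality from $+\infty$, this gives
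\[
\vartheta_-+\vartheta_+\le\int e^{-|x-y|}|\psi(y)|\,dy\le1.
\]
Both claims pass to the limit, because $R_n\to R$ in $L^2\cap L^\infty$ and uniformly in a complex neighborhood of $0$.

By \eqref{sym} and \eqref{weyl}, $Z=\det(V,h)/(2\det(W,h))$ is finite and nonzero. Moreover, $\Delta=0$ exactly when $Z=-1$. Put $m_+=V_1h_2/(V_2h_1)$ and $m_-=W_2h_1/(W_1h_2)$. From \eqref{wr},
\[
D:=-\frac{Z_x}Z=\frac12\sum_\pm\frac{1+m_\pm}{1-m_\pm},\qquad
\Re D\ge\frac12\sum_\pm e^{-2\vartheta_\pm}\ge\frac1e.
\]
At a point where $Z=Z_0$, apply \eqref{wr} to $f=V/2-Z_0W$. There $f=\gamma h$ with $\gamma\ne0$, and by \eqref{sym} both right-hand sides are real multiples of $\gamma$. Hence
\begin{equation}\label{speed}
\Im(Z_t/Z_x)=1.
\end{equation}
Since $\Re D\ge1/e$, the set $|Z|=1$ is a single curve $x=x(t)$. Along it, \eqref{speed} gives
\[
\frac d{dt}\arg Z=-\frac{|D|^2}{\Re D}\le-\frac1e.
\]
At $x=t=0$ we have $X=e_1$, $Y=e_2$, $W=(1,-\frac12)$ and $h=(-1,1)$, so $Z=1$. Thus $\Delta$ has a real zero at a first time $t_*\in(0,\pi e]$.

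This zero is simple, and $g_1h_1\ne0$ there. So $U$ has a simple pole $z_0(t)$ for $t$ near $t_*$, and $\Im\dot z_0(t_*)=-1$ by \eqref{speed}. A pole is not locally square integrable, so (i) and (ii) give $T(0)=t_*$. For small $\kappa>0$ the pole meets the line $\kappa$ at time $t_*+O(\kappa)$, which bounds $T(\kappa)$ from above. Finally, $T(\kappa)\ge t_*$ by Proposition \ref{fill}.
\end{proof}

\begin{remark}
The real poles of $qr$ are symmetric in $x$, and there is at most one at each time. So the pure step of height $A$ blows up at $x=0$, $t=T_*/A^2$.
\end{remark}

\section{Persistence of singularities}\label{s4}

In Propositions \ref{gevrey} and \ref{circle}, $F$ may also depend holomorphically on $t$ within a fixed distance of the time interval, provided it is bounded for bounded $s$. This covers \eqref{lens}. For $w$ smooth in $t$ define, at each point,
\[
\jet{w}_\lambda=\sum_{j\ge0}\frac{\lambda^{2j}}{(j!)^2}|\partial_t^jw|,
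\]
using the $\ell^1$ norm on $\C^2$. By Leibniz's rule this norm is submultiplicative. It is finite for all $\lambda$ if $w$ is analytic in $t$.

\begin{proposition}\label{gevrey}
Let $u=B+w$ solve \eqref{sys} on $[t_0,t_1]$, with $\|w(t_0)\|_{\cX_L}\le K_0$ and $\|w(t)\|_{H^1}\le K_1$. There is $\lambda_0>0$, depending only on $L$, $K_0$, $B$ and the bounds for $F$, such that
\[
\jet{u}_{\lambda_0}+\jet{u_x}_{\lambda_0}\le C\quad\text{on }\R\times[t_0,t_1].
\]
The constant $C$ depends in addition on $K_1$ and $t_1-t_0$.
\end{proposition}

\begin{proof}
This is proved in Appendix A.
\end{proof}

Suppose that solutions $u_n$ obey this bound uniformly and converge to $v$ in $L^2_{\rm loc}$. The equation also bounds each $\partial_t^j\partial_x^2u_n$, so the series converge termwise by the Arzel\`a--Ascoli theorem. Hence, at every point,
\begin{equation}\label{conv}
\jet{u_n-v}_\lambda+\jet{\partial_x(u_n-v)}_\lambda\to0\qquad\text{for }\lambda<\lambda_0.
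\end{equation}

Next we estimate in the $z$-direction at a fixed time. Let $w$ be holomorphic in $z$ near a path of length less than $\lambda_1$. Assume that $\jet w_{\lambda'}+\jet{w_z}_{\lambda'}$ is bounded on the path for some $\lambda'>\lambda_1$. At arc length $\ell$ put $\lambda=\lambda_1-\ell$ and
\[
n_0=\jet w_\lambda,\qquad n_1=\jet{w_z}_\lambda+\tfrac12\partial_\lambda\jet w_\lambda.
\]
Then, almost everywhere,
\begin{equation}\label{side}
\frac{dn_0}{d\ell}\le n_1,\qquad\frac{dn_1}{d\ell}\le\jet{\cL w}_\lambda.
\end{equation}
The first inequality is immediate. For the second, termwise differentiation gives $dn_1/d\ell\le\jet{w_{zz}}_\lambda-\frac12\partial_\lambda^2\jet w_\lambda$, and $\jet{w_t}_\lambda\le\frac12\partial_\lambda^2\jet w_\lambda$ because $j^2\le j(2j-1)$.

\begin{proposition}\label{circle}
Let $\cD$ be a closed disc of radius $\rho<\lambda/2\pi$, and let $x_1\in\partial\cD$. Let $v$ be a solution of \eqref{sys}, holomorphic near $(x_1,t_1)$, that continues analytically once around $\partial\cD\times\{t_1\}$. Let $u_n$ be solutions with nonlinearities $F_n\to F$ (locally uniformly), holomorphic in $z$ near $\cD$ and smooth in $t$. Assume that at $t=t_1$:

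(a) for each $n$, $\jet{u_n}_\lambda+\jet{\partial_zu_n}_\lambda$ is bounded on $\partial\cD$;

(b) $\jet{u_n-v}_\lambda+\jet{\partial_z(u_n-v)}_\lambda\to0$ at $x_1$.

\noindent Then $v(\cdot,t_1)$ extends holomorphically to the interior of $\cD$.
\end{proposition}

\begin{proof}
Apply \eqref{side} to $w=u_n-v$ along $\partial\cD$, with $2\pi\rho<\lambda_1<\lambda$. While $n_0\le1$, submultiplicativity gives $\jet{\cL w}\le Cn_0+o(1)$, with $C$ independent of $n$. By (b) and Gronwall's inequality, $u_n\to v$ uniformly on $\partial\cD$. By the maximum principle $u_n$ converges uniformly in $\cD$, and the limit is the required extension.
\end{proof}

\begin{proposition}\label{persist}
Let $u_n$ and $u$ be as in Proposition \ref{fill}(ii), with $\kappa_1=0$, a common $\kappa_2$, and nonlinearities $F_n\to F$. Assume that whenever $0<\kappa'\le\kappa_2$ and $t<T(\kappa')$,
\begin{equation}\label{hyp}
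T_n(\kappa')>t\ \text{ for large }n,\qquad u_n^{\kappa'}\to u^{\kappa'}\ \text{ in }C([0,t];L^2).
\end{equation}
Let $0<\kappa<\kappa_2$ and $T(\kappa)<T(\kappa_2)$, and assume:

(S) There are arbitrarily small discs $\cD$, and times $t_1\in(T(\kappa)/2,T(\kappa))$, such that $u$ continues analytically once around $\partial\cD\times\{t_1\}$ from a point of the line $\kappa$, but $u(\cdot,t_1)$ has no holomorphic extension to the interior.

\noindent Then $T_n(0)\le T(\kappa)$ for all large $n$.
\end{proposition}

\begin{proof}
Suppose that $T_n(0)>T(\kappa)$ along a subsequence. By Proposition \ref{fill}, for $0<t\le T(\kappa)$ the lens transforms $v_n$ are holomorphic in $-2\kappa_2<\Im\xi<0$. By Cauchy's formula they are $H^1$ solutions on each interior horizontal line.

Fix $0<t_0<\min(T(\kappa)/2,T(\kappa/2))$. At that time the $L^2$ norms of $v_n$ on the lines $-2\kappa_2\le\Im\xi\le-\kappa$ are bounded uniformly in $n$. So $v_n(\cdot-2i\kappa,-1/t_0)$ is bounded in $\cX_{2L}$ for some $L>0$. Take $\lambda_0$ from Proposition \ref{gevrey}. Then choose $\cD$ and $t_1$ in (S) so that the corresponding disc in $\xi$ has diameter less than $L$ and circumference less than $\lambda_0/2$.

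Proposition \ref{gevrey}, applied on the lines meeting this disc, gives (a) with $\lambda=\lambda_0/2$. Since $T(\kappa')>t_1$ for $\kappa'$ near $\kappa$, \eqref{hyp} and Cauchy's formula bound $v_n$ in $H^1$ on $\Im\xi=-2\kappa$, uniformly in $n$ and $t\in[t_0,t_1]$. So \eqref{conv} gives (b). Proposition \ref{circle} now contradicts (S).
\end{proof}

\section{Blow-up of small steps}\label{s5}

\begin{theorem}\label{th1}
Let $F$ be a real entire function with $F(0)=0<F'(0)$. Let $\varphi\in\chi+H^1$, with $e^{-\eta x}\varphi\in H^1$ for some $\eta>0$. Then for all sufficiently small $A>0$, the solution of \eqref{eq} with $q_0=A\varphi$ blows up at a finite time $\mathcal T(A)$. Moreover,
\[
\lim_{A\downarrow0}A^2\,\mathcal T(A)=\frac{2T_*}{F'(0)},
\]
where $T_*\in(0,\pi e]$ is the absolute constant of Proposition \ref{step}.
\end{theorem}

\begin{remark}
For $F=2s$ and such data, the long-time formulas of \cite{RS1,RS2} can therefore describe only a continuation beyond blow-up, in the spirit of \cite{RS4}.
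\end{remark}

\begin{proof}
Multiplying $q$ by a constant, we may assume that $F'(0)=2$. The function $A^{-1}q(x/A,t/A^2)$ defines a solution $u_A$ with nonlinearity $F_A(s)=A^{-2}F(A^2s)$ and datum $\varphi(x/A)$. Its lifespans $T_A(\kappa)$ satisfy $T_A(0)=A^2\mathcal T(A)$. Let $u$ be the solution of Proposition \ref{step}.

Fix $\kappa\in[0,2]$ and $t_1<T(\kappa)$. Write $u_A^\kappa=B^\kappa+w_A$ and $u^\kappa=B^\kappa+w$, with a background of height $1$. For $2A\le\eta$, a change of variable gives
\[
\|w_A(0)-w(0)\|_2\le CA^{1/2},\qquad\|\partial_xw_A(0)\|_2\le CA^{-1/2}.
\]
Consider an interval $[0,t]\subset[0,t_1]$ on which $\|u_A^\kappa\|_\infty^2\le1/A$ and the norm of $w_A-w$ in $L^\infty_tL^2\cap L^4_tL^\infty$ is at most $1$. For $|s|\le1/A$ we have $|F_A(s)-2s|\le CA|s|$ and $|F_A'(s)|\le C$. So \eqref{der} holds uniformly in $A$, and
\[
\|\cN_A(w_A)-\cN(w)\|_2\le C(1+\|w_A\|_\infty^2+\|w\|_\infty^2)(\|w_A-w\|_2+A).
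\]
By the Gronwall and Strichartz inequalities, the norm of $w_A-w$ is $O(A^{1/2})$, and $\|\partial_xw_A\|_2=O(A^{-1/2})$. Thus $\|u_A^\kappa\|_\infty^2=O(A^{-1/2})$. Both assumed bounds improve, so they hold up to $t_1$. This proves \eqref{hyp}. For $\kappa=0$ it proves $\liminf T_A(0)\ge T_*$.

Now let $\kappa>0$ be small, so that $T(\kappa)<\infty=T(2)$. We check (S). Let $z_1$ be the point on the line $\kappa$ given by Proposition \ref{step}(ii). The polar set of $U$ does not contain the complex line $t=T(\kappa)$, so it meets that line in a discrete set. Hence $U$ is holomorphic and bounded near any sufficiently small circle about $z_1$, for $t$ close to $T(\kappa)$. Inside the circle it is unbounded as $t\uparrow T(\kappa)$. By the maximum principle, (S) holds.

Proposition \ref{persist} gives $\limsup T_A(0)\le T(\kappa)$. Let $\kappa\downarrow0$ and use Proposition \ref{step}(iii).
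\end{proof}

The same mechanism gives stable blow-up for every pure power.

\begin{cor}
Let $F(s)=(m+1)s^m$ with $m\in\mathbb N$, and let $0<\eta<1$. The lifespan of the solution with $q_0=(2/(1+e^{-2mx}))^{1/m}+w_0$ tends to $\pi/4m$ as $\|w_0\|_{H^1}+\|e^{-\eta x}w_0\|_{H^1}\to0$.
\end{cor}

\begin{proof}
For $w_0=0$ the solution is $e^{x+2it}\operatorname{sech}^{1/m}(m(x+2it))$, an imaginary Galilean boost of the ground state. It has $T(\kappa)=\pi/(4m(1-\kappa))$ for $0\le\kappa\le\eta$, and its isolated algebraic singularities satisfy (S). Propositions \ref{cauchy} and \ref{persist} give the lower and upper bounds.
\end{proof}

\section{Steps of arbitrary height}\label{s6}

Let $\cX=\bigcap_{L>0}\cX_L$. This Fr\'echet space is dense in every $H^k$, and complex translations act continuously on $A\chi+\cX$.

\begin{theorem}\label{th2}
Let $F$ be a real polynomial with $F(0)=0\ne F'(0)$, and let $A>0$. The data in $A\chi+\cX$ whose solutions blow up in finite time contain an open dense set. In particular, blow-up data are dense in $A\chi+H^k$ for every $k\ge1$.
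\end{theorem}

\begin{remark}
Openness is asserted in the topology of $\cX$ only. Exceptional global solutions are not excluded.
\end{remark}

The singularity is produced far out on the plateau, by an arbitrarily small perturbation of the constant solution $(A,0)$.

\begin{proposition}\label{seed}
For $F$ and $A$ as in Theorem \ref{th2}, let $u^\varepsilon$ solve \eqref{sys} with
\[
u^\varepsilon(x,0)=\Big(A,\ \frac{2\varepsilon^2}{AF'(0)(1+i\sinh\varepsilon x)}\Big).
\]
There is a stationary solution $v(\omega)$, holomorphic in a half-plane $\Im\omega<\Im\omega_1$ and tending to infinity at an algebraic singularity $\omega_1$, with the following property. For each $\rho>0$ and small $\varepsilon>0$ there are $x_\varepsilon\in\R$, $\gamma_\varepsilon\ne0$ and a time $t_\varepsilon$ within the lifespan of $u^\varepsilon$ such that
\[
w(x,t)=\gamma_\varepsilon^{\sigma_3}u^\varepsilon(x_\varepsilon+x,t_\varepsilon+t)-v(\omega_1-i\rho+x)
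\]
satisfies $\jet w_\lambda+\jet{w_x}_\lambda\to0$ at $x=t=0$ as $\varepsilon\to0$, for every $\lambda$.
\end{proposition}

\begin{proof}
This is proved in Appendix B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that data with global solutions are dense in a nonempty open set $O$. They are then residual in $O$, since the sets $\{T>k\}$ are open. For small $y>0$, the open set $O'$ of data whose translates by $\pm iy$ lie in $O$ is nonempty. By Baire's theorem, the set $\mathcal G$ of data with $T[y]=T[-y]=\infty$ is dense in $O'$. By Proposition \ref{fill}, their solutions are holomorphic in $|\Im z|<y$ for all time.

Fix $q_0\in\mathcal G\cap O'$, with solution $u$. Choose $L$ and $\delta$ so that $O'$ contains all data of $A\chi+\cX$ within $\delta$ of $q_0$ in the norm of $\cX_{2L}$. Proposition \ref{gevrey} gives one $\lambda_0$ for all these data and all lines $|\Im z|\le L$. Fix $\rho$ with $2\rho<\min(y,L)$ and $2\pi\rho<\lambda_0/2$, so small that $v$ continues around $|\omega-\omega_1|=\rho$.

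Put $w^\varepsilon=u^\varepsilon-(A,0)$ and $\check w^\varepsilon=((w_2^\varepsilon)^*,(w_1^\varepsilon)^*)$. Consider
\[
u_n^{\rm app}=u+w^\varepsilon(\cdot-n)+\check w^\varepsilon(\cdot+n),
\]
which satisfies $r=q^*$. Since $\|w^\varepsilon(0)\|_{\cX_{2L+1}}=O(\varepsilon^{3/2})$, for each small $\varepsilon$ there are solutions $u_n$ with data in $\mathcal G\cap O'$ such that $u_n(0)-u_n^{\rm app}(0)\to0$ in $\cX_{2L}$.

Keep $\varepsilon$ fixed and let $n\to\infty$. The functions $u$, $(A,0)+w^\varepsilon$ and $(0,A)+\check w^\varepsilon$ are exact solutions. The orbits of $u-B^0$, $w^\varepsilon$ and $\check w^\varepsilon$ over $[0,t_\varepsilon]$ are compact in $H^1$, and they are translated apart. So the error of $u_n^{\rm app}$ in \eqref{sys} tends to zero in $C([0,t_\varepsilon];H^1)$. By Gronwall's inequality, so does $u_n-u_n^{\rm app}$. In particular, $u_n(\cdot+n)\to u^\varepsilon$ locally, and \eqref{conv} holds at $(x_\varepsilon,t_\varepsilon)$ with $\lambda=\lambda_0/2$.

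Now let $\varepsilon\to0$, with $n=n(\varepsilon)$ sufficiently large. By Proposition \ref{seed}, the solutions $\gamma_\varepsilon^{\sigma_3}u_n(n+x_\varepsilon+z,t_\varepsilon+t)$ satisfy (b) of Proposition \ref{circle} at $z=t=0$, with limit $v(\omega_1-i\rho+z)$. They are holomorphic near the disc $|z-i\rho|\le\rho$, and they satisfy (a) by Proposition \ref{gevrey}. Hence $v$ is holomorphic at $\omega_1$, a contradiction.
\end{proof}

\section*{Appendix A}
\emph{Proof of Proposition \ref{gevrey}.} By persistence of regularity, $w$ is smooth in $t$ with values in every $H^k$, and its $H^2$ norm is bounded in terms of the stated quantities. Regard $\cN$ as a function of the pair $(w,t)$, and put $a_j=\|\partial_t^j(w,t)\|/(j!)^2$ for $j\ge1$. The norm is that of $H^2$ or of $\cX_{L'}$. By Cauchy's estimates, the $m$-linear Taylor coefficient of $\cN$ has norm at most $C^m$, with $C$ depending on a bound for $\|w\|$. Fa\`a di Bruno's formula gives
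\begin{equation}\label{faa}
\frac{\|\partial_t^j\cN\|}{(j!)^2}\le\sum_{m\ge1}C^m\sum_{\substack{j_1+\dots+j_m=j\\ j_i\ge1}}\frac{j_1!\cdots j_m!}{j!}\,a_{j_1}\cdots a_{j_m}.
\end{equation}
We use two bounds for the multinomial coefficient:
\begin{equation}\label{multi}
\frac{j!}{j_1!\cdots j_m!}\ge m!,\qquad\frac{j!}{j_1!\cdots j_m!}\ge2^{\,j-\max j_i}.
\end{equation}
For the first, place $m$ given objects in distinct blocks. For the second, add the blocks one at a time to the largest, using $\binom{K+k}k\ge2^k$ for $K\ge k$.

\emph{The initial time.} Assume $L\le1$. We claim that, in the norm of $\cX_{L-d}$,
\[
a_j(t_0)\le c_jd^{-2j}\qquad(0<d<L).
\]
For $j=1$ this follows from the equation, with $c_1$ depending on $K_0$. For the inductive step, apply $\partial_t^j$ to the equation and estimate $\partial_x^2$ by Cauchy's formula, losing $d/(j+1)$ in width. By \eqref{faa} and the first bound in \eqref{multi}, the claim holds if $c(y)=\sum c_jy^j$ solves
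\[
c=y\,(c_1+2e^2c+e^{Cc}-1).
\]
This series converges near $0$ by the implicit function theorem. Taking $d=L/2$, we find $\lambda_0$ such that $\sum\lambda_0^{2j}a_j(t_0)\le C$ in the $H^2$ norm. Neither $K_1$ nor $t_1$ has been used.

\emph{Propagation.} In the $H^2$ norm, let $S_\lambda=\sum_{j=1}^n\lambda^{2j}a_j$, and put $\theta=2^{-1/4}$. Insert the geometric mean of the bounds \eqref{multi} into \eqref{faa}, and single out the largest $j_i$. Duhamel's formula for $\partial_t^jw$ gives
\[
S_\lambda(t)\le S_\lambda(t_0)+\int_{t_0}^t\Theta(S_{\theta\lambda})S_\lambda\,dt',\qquad
\Theta(y)=\sum_{m\ge1}\frac{mC^my^{m-1}}{\sqrt{m!}}.
\]
The function $\Theta$ is entire. Choose $k$, independent of $n$, with $S_{\theta^k\lambda_0}(t_0)\le\frac12e^{-\Theta(1)(t_1-t_0)}$. By continuity, $S_{\theta^k\lambda_0}\le1$ on $[t_0,t_1]$. Once $S_{\theta\lambda}$ is bounded, the inequality is linear in $S_\lambda$. So $k$ applications of Gronwall's inequality bound $S_{\lambda_0}$. Let $n\to\infty$ and use $H^2\subset W^{1,\infty}$.\qed

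\section*{Appendix B}
\emph{Proof of Proposition \ref{seed}.} Multiplying $q$ and $r$ by constants, we may assume that $A=1$ and $F'(0)=2$. Constants below may depend on $\rho$.

\emph{The stationary solution.} Let $\mathcal F(s)=\int_0^sF$. Inverting $\omega=-\int\mathcal F(-Q^2)^{-1/2}dQ$ near $Q=0$ gives an odd function $Q=\omega^{-1}+O(\omega^{-3})$, holomorphic near $\infty$, with
\[
Q'^2=\mathcal F(-Q^2),\qquad Q''+F(-Q^2)Q=0.
\]
Put $v=(Q,-Q)$. Let $\Im\omega<d$ be the largest half-plane of this form to which $Q$ extends. Then $d\le0$, since otherwise $Q$ would be entire by oddness. Also, $Q$ is unbounded near some $\omega_1$ with $\Im\omega_1=d$, since otherwise $Q$ and $Q'$ would be bounded and the differential equation would extend $Q$. Where $Q$ is large, the quadrature gives $\omega-{\rm const}=cQ^{-m}(1+O(Q^{-2}))$, with $m=\deg F$ and $c\ne0$. So near $\omega_1$, $Q$ has a simple pole as a function of $(\omega-\omega_1)^{1/m}$.

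\emph{The cubic limit.} Take $\varepsilon x$, $\varepsilon^2t$ and $r/\varepsilon^2$ as the new $x$, $t$ and $r$. The nonlinearity becomes $F_\varepsilon(s)=\varepsilon^{-2}F(\varepsilon^2s)$, and the datum no longer depends on $\varepsilon$. Substitution shows that for $F_0(s)=2s$ the solution is
\[
u^0=\Big(\frac{i\sinh z+e^{it}}{i\sinh z+e^{-it}},\ \frac{e^{-it}}{i\sinh z+e^{-it}}\Big).
\]
For $-1\le\Im z\le0$ and $0\le t\le\pi/2$, its only singular point is $z=\operatorname{arsinh}1$, $t=\pi/2$. This point lies on a curve of simple poles $z_0(t)$ with $\dot z_0(\pi/2)=-i/\sqrt2$. The residues have the form $\alpha(t)$ and $-1/\alpha(t)$.

For $t$ near $\pi/2$, set $\zeta=z-z_0(t)$ and $\tilde u=(q/\alpha,-\alpha r)$. In these variables,
\begin{equation}\label{moving}
\cL\tilde u+\Phi_\varepsilon(\tilde u)=\mathcal M\tilde u,
\end{equation}
where $\Phi_\varepsilon(u)=F_\varepsilon(-u_1u_2)u$ and $\mathcal M=i\dot z_0\sigma_3\partial_\zeta-i\dot\alpha/\alpha$. With $\mathbf e=(1,1)$, the function $G=\tilde u^0-\mathbf e/\zeta$ is holomorphic and bounded for $|\Im\zeta|\le1$ and complex $|t-\pi/2|\le2\delta_0$, for some small $\delta_0$.

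Changes of frame are controlled as follows. At a time when $\delta(t)=0$, \eqref{multi} gives $\jet{\delta^m}_\lambda\le\jet\delta_\lambda^m/m!$. By Taylor's formula, at that time
\begin{equation}\label{shift}
\jet{w(z+\delta(t),t)-w(z,t)}_\lambda\le\big(e^{\jet\delta_\lambda/R}-1\big)\sup_{|z'-z|\le R}\jet{w(z')}_\lambda.
\end{equation}

\emph{The strip.} Take $\lambda_0$ from Proposition \ref{gevrey} for all lines $|\Im z|\le\frac12$, and put $\eta=\min(\lambda_0/8,\frac14)$. On the lines $|\Im z+\eta|\le\eta/2$, the solution $u^\varepsilon$ exists up to $t=\pi/2$ and is holomorphic in the small complex parameter $\varepsilon^2$. Proposition \ref{gevrey} and the Schwarz lemma give there
\begin{equation}\label{bottom}
\jet{u^\varepsilon-u^0}_{\lambda_0}+\jet{\partial_z(u^\varepsilon-u^0)}_{\lambda_0}\le C\varepsilon^2.
\end{equation}

Define $t_\varepsilon<\pi/2$ by $\Im z_0(t_\varepsilon)=\varepsilon(\rho-d)$. Let $T^\varepsilon$ be the lifespan on the line $\Im z=\varepsilon\rho/2$. It exceeds $\pi/2-\delta_0$ for small $\varepsilon$. Fix $t\in[\pi/2-\delta_0,t_\varepsilon]$ with $t<T^\varepsilon$. By Propositions \ref{cauchy} and \ref{fill}, $u^\varepsilon$ is holomorphic near the strip
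\[
\Sigma=\{-\eta\le\Im z\le\varepsilon\rho/2\}.
\]
By Proposition \ref{gevrey} and \eqref{shift}, the norms $\jet\cdot_{\lambda_0}$ of $\tilde u^\varepsilon$ and $\tilde u^\varepsilon_\zeta$ are finite and bounded there. In $\Sigma$ we have $\Im\zeta\le\varepsilon(d-\rho/2)$, so $\tau:=|\zeta|\ge\varepsilon\rho/2$.

\emph{The approximation.} Let $Q_\varepsilon=\varepsilon^{-1}Q(\zeta/\varepsilon)$. In $\Sigma$, the difference $Q_\varepsilon-1/\zeta$ is $O(\varepsilon^2\tau^{-3})$, and its derivative is $O(\varepsilon^2\tau^{-4})$. The error of $Q_\varepsilon\mathbf e+G$ in \eqref{moving} is
\[
\int_0^1\big[\Phi_\varepsilon'(Q_\varepsilon\mathbf e+\theta G)-\Phi_0'(\mathbf e/\zeta+\theta G)\big]G\,d\theta-\mathcal M\big((Q_\varepsilon-1/\zeta)\mathbf e\big).
\]
Its norm $\jet\cdot_{\lambda_0}$ is $O(\varepsilon^2(1+\tau^{-4}))$.

We apply \eqref{side} to $w=\tilde u^\varepsilon-Q_\varepsilon\mathbf e-G$, with $\lambda_1=\lambda_0/2$. A point of $\Sigma$ with $\tau\ge\eta/2$ is reached vertically from the bottom line, within $\tau\ge\eta/2$. There \eqref{bottom}, \eqref{shift} and Gronwall's inequality give $n_0+n_1\le C\varepsilon^2$, uniformly. The other points of $\Sigma$ are reached by continuing radially inward from $\tau=\eta/2$. These paths stay in $\Sigma$ and have length at most $2\eta\le\lambda_0/4$.

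On a radial segment, assume for the moment that $\tau n_0\le\varepsilon^{1/2}$, and put $\mu=\tau+\varepsilon^{1/2}+\varepsilon^2\tau^{-2}$. Each component of $\tilde u^\varepsilon$ and of $Q_\varepsilon\mathbf e+G$ has norm at most $K=(1+C\mu)/\tau$. On such vectors $\Phi_0$ has Lipschitz constant at most $6K^2$, and $\Phi_\varepsilon-\Phi_0$ at most $C\varepsilon^2\tau^{-4}$. Hence
\[
\jet{\cL w}\le(6+C\mu)\tau^{-2}n_0+Cn_1+C\varepsilon^2\tau^{-4}.
\]
For $\mathcal E=n_1+3n_0/\tau$, \eqref{side} and $d\tau/d\ell=-1$ give
\[
\frac{d\mathcal E}{d\ell}\le\frac{3+C\mu}\tau\,\mathcal E+C\varepsilon^2\tau^{-4}.
\]
The integral of $\mu/\tau$ over $[\varepsilon\rho/2,\eta/2]$ is bounded. Therefore
\begin{equation}\label{inner}
\mathcal E\le C\varepsilon^2|\ln\varepsilon|\,\tau^{-3}.
\end{equation}
This gives $\tau n_0\le C\varepsilon|\ln\varepsilon|$, so the assumption holds along the whole segment. In particular, for fixed $\varepsilon$, $qr$ is bounded on the top line uniformly in $t$. Proposition \ref{cauchy} gives $T^\varepsilon>t_\varepsilon$.

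\emph{Conclusion.} At $t=t_\varepsilon$, the disc $|\omega-(\omega_1-i\rho)|\le\rho/2$ in the variable $\omega=\zeta/\varepsilon$ lies in $\Sigma$. Its center corresponds to a real point, called $x_\varepsilon$ in the original variable. By \eqref{inner}, $\varepsilon\tilde u^\varepsilon-Q\mathbf e$ and its $\omega$-derivative tend to zero on this disc in the norm $\jet\cdot_{\lambda_0/4}$.

The norm $\jet\cdot_\lambda$ in the original time equals $\jet\cdot_{\varepsilon\lambda}$ in the rescaled time. In that norm, $(z_0(t)-z_0(t_\varepsilon))/\varepsilon$ and $\alpha(t)/\alpha(t_\varepsilon)-1$ are $O(\varepsilon)$. So \eqref{shift} gives the assertion, with $\gamma_\varepsilon=\varepsilon/\alpha(t_\varepsilon)$.\qed

\end{document}
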